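# The admissible weights in the Leray-Trudinger inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all measurable weights that can replace the logarithmic correction in the Leray-Trudinger inequality of [dBPP], in every dimension and on every bounded domain containing the origin. No symmetry, monotonicity or regularity is assumed. For monotone radial weights the criterion becomes a pointwise bound, exact to all orders.

## 1 Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain, and put
$$p:=\frac n{n-1},\qquad \sigma:=|\mathbb S^{n-1}|,\qquad \alpha_n:=n\sigma^{1/(n-1)}.$$
Moser's form [M] of Trudinger's inequality says that $\int_\Omega e^{\alpha|u|^p}dx$ is bounded on $\{u\in C^1_c(\Omega):\|\nabla u\|_n\le1\}$ exactly when $\alpha\le\alpha_n$.

Suppose now that $0\in\Omega$. With $R_\Omega:=\sup_\Omega|x|$, write
$$t=t(x):=1+\log\frac{R_\Omega}{|x|},\qquad X_1:=\frac1t,\qquad X_2:=\frac1{1+\log t}.$$
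By Leray's inequality, the difference
$$I_n[u]:=\int_\Omega|\nabla u|^n dx-\Big(\frac{n-1}n\Big)^n\int_\Omega\frac{|u|^n}{|x|^n}X_1^n\,dx$$
is nonnegative. On the larger set $\mathcal I_n(\Omega):=\{u\in C_c^1(\Omega):I_n[u]\le1\}$, Trudinger's inequality fails for every $\alpha>0$ (see [PS]). One therefore asks for which weights $W\ge0$
$$\sup_{u\in\mathcal I_n(\Omega)}\int_\Omega e^{W(x)|u|^p}d\mu<\infty. \tag{1.1}$$
The main case is $d\mu=dx$, but we allow $d\mu=\varrho\,dx$ with any measurable $0\le\varrho\le1$.

For $d\mu=dx$, Psaradakis and Spector [PS] obtained (1.1) for small multiples of $X_1^\varepsilon$. Mallick and Tintarev [MT] obtained it for small multiples of $X_2^{2/(n-1)}$, and excluded powers of $X_2$ below $1/(n-1)$. Di Blasio, Pisante and Psaradakis [dBPP, Theorem 1.1] then reached the optimal power: (1.1) holds for
$$W=\alpha X_2^{1/(n-1)} \tag{1.2}$$
whenever $\alpha$ is below a positive dimensional constant. Adimurthi, Ghosh and Mallick [AGM] record the sharp form of this result as open. For radial functions in the disc, building on [CR], they show that $W=4\pi X_2$ is allowed and $W=4\pi/\log t$ is not.

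In this paper we characterize all $W$ for which (1.1) holds. Let $\eta$ solve
$$\eta'=\big(1+(\eta/p)^{n-1}\big)^p-(\eta/p)^n-\eta,\qquad\eta(0)=0. \tag{1.3}$$
For $n=2$ this gives $\eta(s)=s$. The domain enters only through $R_\Omega$ and a number $\lambda_\Omega\ge0$, defined by a capacity in Proposition 2.2, which vanishes for balls centred at the origin. For large $t$ set
$$h(t):=\eta(\log t-\lambda_\Omega),\qquad H(t):=t\,h(t),\qquad b(t):=\big(h^{n-1}+p^{n-1}\big)^{1/(n-1)}-h .$$
For $y\neq0$ close to the origin, $\tau:=t(y)$ and $L\ge0$, define
$$r(y):=\begin{cases}|y|/10,&n=2,\\ |y|/(10h(\tau)),&n\ge3,\end{cases}\qquad \ell_{y,L}(x):=\min\Big\{L,\log_+\frac{r(y)}{|x-y|}\Big\},$$
and, on the annulus $A(y):=\{|t-\tau|<\tau^{1/3}\}$,
$$\Phi_{y,L}:=h(\tau)\,t-b(\tau)(\tau-t)_++p\,\ell_{y,L}-(p-1)L .$$

**Theorem 1.1.** *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain containing the origin, and let $W\ge0$ be measurable. Then (1.1) holds if and only if $W\le\alpha_n$ $\mu$-a.e. and*
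$$\limsup_{y\to0}\ \sup_{L\ge0}\int_{A(y)}\exp\Big(\frac n{\alpha_n}W\,\Phi_{y,L}\Big)d\mu<\infty. \tag{1.4}$$

For monotone weights, such as all those above, we obtain the exact threshold.

**Corollary 1.2.** *Let $d\mu=dx$, and let $W\ge0$ be a nondecreasing function of $|x|$. Then (1.1) holds if and only if $W\le\alpha_n$ a.e. and, for some constant $C$ and all $x\ne0$ near the origin,*
$$W(x)\le\frac{\alpha_n}{h(t)}\Big(1-\frac{\log\log t-C}{nt}\Big). \tag{1.5}$$

In the disc the threshold is $\frac{4\pi}{\log t}\big(1-\frac{\log\log t-C}{2t}\big)$, which lies between the two weights of [AGM]. In any dimension, comparing (1.5) with the expansion (2.1) below shows in particular that (1.2) is admissible exactly for $\alpha\le(n-1)(2\sigma)^{1/(n-1)}$.

One may instead leave the exponent uncorrected and change the measure.

**Corollary 1.3.** *Let $W\equiv\alpha\in(0,\alpha_n]$ and $d:=n\alpha/\alpha_n$. Near the origin, let $\tilde\mu$ be the measure with density $e^{dH(t)}\varrho$. Then (1.1) holds if and only if there is $C$ such that, for all $y\neq0$ near the origin, $\tau=t(y)$ and $0<\rho\le r(y)$,*
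$$\tilde\mu\big(\tau<t<\tau+h(\tau)^{n-2}\big)\le C,\qquad \tilde\mu\big(B_\rho(y)\big)\le C\big(\rho/r(y)\big)^d .$$

With $\varrho=\mathbf 1_E$, this describes the sets $E$ on which no logarithmic correction is needed. In the unit disc it also shows that $\int e^{4\pi u^2}X_1^{2/X_1}|x|^{-2}dx$ is bounded on $\mathcal I_2$.

The proof in [dBPP] rests on the growth of $L^q$-norms. We instead bound the $p$-th power of the mean of $u$ on every small sphere, sharply up to an additive constant. If this bound is nearly attained on one sphere, then on the other relevant spheres $|u|^p$ essentially lies below a single function $\Phi_{y,L}$.

The comparison with a nearest model function goes back to Moser [M], and the counting of nearly extremal scales to Adams [A]. For the Dirichlet integral, growth conditions on balls appear in Cianchi's trace inequality [C]. Apart from standard Poincaré and trace inequalities, we use only the result of [dBPP] quoted above and a theorem of Fontana and Morpurgo [FM], stated in §3.2.

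Anisotropic and weighted versions of [dBPP] can be found in [dBPP2] and [G].

## 2 Preliminary estimates

**Notation.** By scaling we take $R_\Omega=1$. We put $c:=1/p$ and $w:=nW/\alpha_n$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$, the constants $C,\delta>0$, and the meaning of "large" depend only on $n$ and $\Omega$, unless stated otherwise. Mean values are denoted by $\operatorname{avg}$.

Let $\mathcal U$ be the set of nonnegative Lipschitz functions with compact support in $\Omega$, extended by zero. By homogeneity, mollification and Fatou's lemma, (1.1) is equivalent to the boundedness of $\int e^{wu^p}d\mu$ on $\{u\in\mathcal U:I_n[u]\le\sigma\}$. For $u\in\mathcal U$ we write
$$v:=t^{-c}u,\qquad a(\tau):=\big(\operatorname{avg}_{\{t=\tau\}}v^n\big)^{1/n}.$$

### 2.1 Two identities for $I_n[u]$

The right side of (1.3) is positive and bounded on $[0,\infty)$, so $\eta$ is globally defined and increases to infinity. By Taylor's formula, $Y:=2(c\eta)^{n-1}$ satisfies $Y'=1-\frac{2(n-2)}{3(n-1)}Y^{-1}+O(Y^{-2})$. Hence
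$$2\big(c\eta(s)\big)^{n-1}=s-\frac{2(n-2)}{3(n-1)}\log s+O(1)\qquad(s\to\infty), \tag{2.1}$$
and for large $t$
$$h^{n-1}\approx\log t,\qquad t(h^{n-1})'\approx1,\qquad b\approx h^{2-n}\approx\frac h{\log t},\qquad th'=\Big(\frac12+o(1)\Big)b. \tag{2.2}$$

For $\lambda\ge0$ and $t>e^\lambda$ set
$$Z_\lambda:=\eta(\log t-\lambda)^{1-n},\qquad k_\lambda:=(c^{n-1}+Z_\lambda)^{1/(n-1)},$$
and let $V_\lambda>0$ solve $tV_\lambda'=(k_\lambda-c)V_\lambda$. Equation (1.3) becomes $tZ_\lambda'=(n-1)(Z_\lambda+c^n-k_\lambda^n)$.

Let $P(\zeta,\xi):=|\zeta+\xi|^n-|\zeta|^n-n|\zeta|^{n-2}\zeta\cdot\xi$. Then
$$P\approx|\xi|^n+|\zeta|^{n-2}|\xi|^2,\qquad \big|P^{1/n}-|\xi|\big|\lesssim(n-2)|\zeta|. \tag{2.3}$$
The first estimate is a standard consequence of Taylor's formula (see [PTT]). The second is trivial for $n=2$. For $n\ge3$ it follows from the first when $|\xi|\le|\zeta|$, and from $|P-|\xi|^n|\lesssim|\zeta||\xi|^{n-1}$ otherwise.

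Consider the Picone measure $\sigma^{-1}P\big(u\nabla U/U,\,U\nabla(u/U)\big)dx$ on the unit ball $B_1$ (cf. [AH]). For $U=t^c$ we call it $\nu$ and write $d\nu=\sigma^{-1}G^ndx$. For $U=t^cV_\lambda$ we call it $\nu_\lambda$.

**Proposition 2.1.** *For $u\in\mathcal U$ we have $I_n[u]=\sigma\nu(B_1)$. Moreover, for $e^\lambda<t_1\le t_2$,*
$$\nu(t_1<t<t_2)=\big[Z_\lambda a^n\big]_{t_1}^{t_2}+\nu_\lambda(t_1<t<t_2). \tag{2.4}$$

**Proof.** Let $k=tU'/U$. With respect to $dt$ times normalized surface measure, the Picone measure has density
$$|x|^n|\nabla u|^n+(n-1)(k/t)^nu^n-(k/t)^{n-1}\partial_t(u^n).$$
For $k=c$ this equals $|x|^n|\nabla u|^n-c^nt^{-n}u^n-c^{n-1}\partial_t(v^n)$, which gives the first identity. The density for $k=c$ minus that for $k=k_\lambda$ is
$$Z_\lambda\partial_t(v^n)+(n-1)(Z_\lambda+c^n-k_\lambda^n)v^n/t=\partial_t(Z_\lambda v^n).\qquad\square$$

By (2.3),
$$d\nu\approx\big(t^{n-1}|\nabla v|^n+t|x|^{2-n}|\nabla v^{n/2}|^2\big)dx. \tag{2.5}$$
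The two lower bounds contained in (2.5) are those of [PS] and [dBPP]. For bounded $\lambda$ and large $t$, the same estimate holds for $V_\lambda^{-n}d\nu_\lambda$, with $v/V_\lambda$ in place of $v$. The Minkowski and Cauchy-Schwarz inequalities therefore give
$$\big|a(t_1)^{n/2}-a(t_2)^{n/2}\big|^2\lesssim\log\frac{t_2}{t_1}\ \nu(t_1<t<t_2), \tag{2.6}$$
and, for large $t_1\le t_2\le8t_1$,
$$\Big|a(t_1)^{n/2}-\Big(\frac{V_\lambda(t_1)}{V_\lambda(t_2)}a(t_2)\Big)^{n/2}\Big|^2\lesssim\log\frac{t_2}{t_1}\ \nu_\lambda(t_1<t<t_2). \tag{2.7}$$

### 2.2 The constant $\lambda_\Omega$

For large $\tau$, let $Z^-(\tau)$ be the infimum of $\nu(t<\tau)$ over $u\in\mathcal U$ with $a(\tau)=1$. Let $Z^+(\tau)$ be the infimum under the stronger constraint $v\equiv1$ on $\{t=\tau\}$.

**Proposition 2.2.** *There is a unique $\lambda_\Omega\ge0$ such that $Z^\pm(\tau)=Z_{\lambda_\Omega}(\tau)+O(e^{-\delta\tau})$. If $\Omega=B_1$, then $\lambda_\Omega=0$.*

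**Proof.** Choose $\lambda_0>0$ with $\{t\ge e^{\lambda_0}\}\subset\Omega$. Identity (2.4) with $\lambda=0$ gives $Z^-\ge Z_0$. The function $V_{\lambda_0}$ is Lipschitz up to $t=e^{\lambda_0}$ and vanishes there, and so does $Z_{\lambda_0}V_{\lambda_0}^n$. Taking for $v$ a multiple of $V_{\lambda_0}$, extended by zero, gives $Z^+\le Z_{\lambda_0}$. Since $Z_\lambda$ increases with $\lambda$, we can write
$$Z^\pm(\tau)=Z_{\lambda^\pm(\tau)}(\tau),\qquad0\le\lambda^-\le\lambda^+\le\lambda_0 .$$
By (2.4), $\lambda^-$ is nondecreasing. Continuing competitors beyond $\tau$ by a multiple of $V_{\lambda^+(\tau)}$ shows that $\lambda^+$ is nonincreasing. We prove by hole filling that $g:=\lambda^+-\lambda^-$ decays exponentially.

Let $\lambda=\lambda^-(\tau)$, $S=\{\tau<t<\tau+1\}$, and normalize $V_\lambda(\tau+1)=1$. If $a(\tau+1)=1$, then
$$\nu(t<\tau+1)-Z_\lambda(\tau+1)=\big[\nu(t<\tau)-Z_\lambda(\tau)a(\tau)^n\big]+\nu_\lambda(S),$$
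and both terms on the right are nonnegative. Put $\psi=v/V_\lambda$ and dilate $S$ to unit size. Then $\nu_\lambda(S)\approx\tau^{n-1}N_1+\tau N_2$, where $N_1=\int_S|\nabla\psi|^n$ and $N_2=\int_S|\nabla\psi^{n/2}|^2$.

Since $\psi^n$ has mean $1$ on the inner sphere, the Poincaré and trace inequalities yield
$$\int_S|\psi-1|^n\lesssim N_1,\qquad\int_S|\psi-1|^2\le\int_S|\psi^{n/2}-1|^2\lesssim N_2 .$$
In particular $|\{\psi<1/2\}|\lesssim N_1$. Using $|\nabla\psi|^2\le1+|\nabla\psi|^n$ on that set, we get $\int_S|\nabla\psi|^2\lesssim N_1+N_2$.

Now replace $\psi$ on $S$ by $1+(\tau+1-t)(\psi-1)$. By the preceding bounds, the new values of $N_1$ and $N_2$ are $\lesssim N_1$ and $\lesssim N_1+N_2$ respectively. Thus $\nu_\lambda(S)$ grows by at most a constant factor, and now $v\equiv1$ on $\{t=\tau+1\}$. Therefore
$$(Z^+-Z_\lambda)(\tau+1)\lesssim(Z^--Z_\lambda)(\tau+1).$$
Since $\partial_\lambda Z_\lambda(\tau+1)\approx(\log\tau)^{-2}$ for bounded $\lambda$, it follows that
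$$g(\tau+1)\le C\big(\lambda^-(\tau+1)-\lambda^-(\tau)\big)\le C\big(g(\tau)-g(\tau+1)\big).$$
So $\lambda^\pm$ converge exponentially to a common limit. Uniqueness follows from the same estimate on $\partial_\lambda Z_\lambda$. For $\Omega=B_1$, the number $\lambda_0$ can be taken arbitrarily small. $\square$

From now on $V:=V_{\lambda_\Omega}$ and $\nu^*:=\nu_{\lambda_\Omega}$. Note that $(\log V)'=cb/H$ and $(\log V)''=O(t^{-2})$. Propositions 2.1 and 2.2 give, for large $t_1\le t_2$,
$$h(t_2)^{1-n}a(t_2)^n+\nu^*(t_1<t<t_2)\le(1+t_1^{-2})\,\nu(t<t_2). \tag{2.8}$$

### 2.3 The test functions

For $z=(y,L)$ with $\tau=t(y)$ large, set
$$B(z):=B_{r(y)e^{-L}}(y),\qquad\Lambda(z):=H(\tau)+L,$$
$$\overline V(t):=\frac{V(\min\{t,\tau\})}{V(\tau)},\qquad U_z:=(t/\tau)^c\big(H(\tau)\overline V+\ell_z\big).$$
The function $r$ is $\frac15$-Lipschitz near the origin. On $A(y)$, the last formula in (2.2) gives
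$$H(t)-b(\tau)|t-\tau|\ \le\ \Phi_z-p\ell_z+(p-1)L\ \le\ H(t)-\tfrac13b(\tau)|t-\tau|. \tag{2.9}$$
Also $H(\tau)(t-\tau)^2/\tau^2\lesssim1$ and $|t-\tau|\ell_z\lesssim1$ on $A(y)$. Taylor expansion on each side of $\tau$ then shows that
$$pU_z-(p-1)\Lambda(z)=\Phi_z+O(1)\qquad\text{on }A(y). \tag{2.10}$$

**Proposition 2.3.** *There is $u\in\mathcal U$ with $I_n[u]\le\sigma$ and $u^p\ge\Phi_z-C$ on $A(y)$.*

**Proof.** Take a nearly optimal $v$ for $Z^+(\tau/2)$, multiply it by $\overline V(\tau/2)$, and continue it by $\overline V$ for $t\ge\tau/2$. By (2.4), the resulting function $v_0$ has $\nu$-mass at most $h(\tau)^{1-n}+Ce^{-\delta\tau/2}$.

Let $\tilde u:=(t/\tau)^c(H(\tau)v_0+\ell_z)$, which equals $U_z$ on $A(y)$. Its $\nu$-mass outside $B(y,0)$ is at most $H(\tau)+1$. Inside $B(y,0)$, write $\rho=|x-y|$ and $r=r(y)$. There
$$|t^c\nabla v|\le\rho^{-1}\mathbf 1_{\{\rho>re^{-L}\}}+C/r,$$
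and for $n\ge3$ we have $|v\nabla t^c|\lesssim(H+\ell_z)/(\tau|y|)\lesssim(1+\ell_z)/r$. By (2.3),
$$G^n\le\rho^{-n}\mathbf 1_{\{\rho>re^{-L}\}}+C\rho^{1-n}(1+\ell_z)/r .$$
The total mass is therefore at most $\Lambda(z)+C$.

Multiplying $\tilde u$ by $\min\{1,(2-N^{-1}\log t)_+\}$ gives an element of $\mathcal U$. By (2.5), the added mass tends to zero as $N\to\infty$. Finally divide by $(\Lambda(z)+C)^{1/n}$, and use (2.10) together with the convexity inequality $s^pM^{1-p}\ge ps-(p-1)M$. $\square$

### 2.4 Estimates on one sphere

In the rest of this section, $u\in\mathcal U$ satisfies $\nu(B_1)\le1$, $T$ is a large power of $2$, and $\mathcal A_T:=\{T\le t<2T\}$. On $\{T/2<t<4T\}$ each of $h,H,b,V$ varies by a bounded factor, and we omit their arguments when such factors do not matter.

For $z=(x,L)$ with $x\in\mathcal A_T$, put
$$f(z):=t(x)^c\operatorname{avg}_{\partial B(z)}v .$$
By (2.5) and Hölder's inequality,
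$$|f(x,L_2)-f(x,L_1)|\lesssim(L_2-L_1)^c\,\nu\big(B(x,L_1)\big)^{1/n}\qquad(0\le L_1\le L_2). \tag{2.11}$$

**Proposition 2.4.** *Let $\tau=t(x)$, $H=H(\tau)$, $\Lambda=\Lambda(z)$, and*
$$S:=\{|t-\tau|<1\}\setminus B(x,0),\qquad E:=(1+4T^{-2})^{-1}h(\tau-1)^{1-n}a(\tau-1)^n .$$
*Then:*

(a) $f(x,0)^{n/2}\le(\tau^ca(\tau-1))^{n/2}+CH^{n/2-1}\nu(S)^{1/2}$.

(b) $nM^{1/n}f(z)\le(n-1)\Lambda+C+M\big(1-\nu(B(z))\big)$ *for all $M\ge0$.*

*For a suitable constant $C_0$, the defect $D=D(z):=\Lambda+C_0-f(z)^p$ is at least $1$. Moreover:*

(c) $|\sqrt{\Lambda E}-\sqrt H|\lesssim\sqrt D$, *and each of*
$$\nu(B(z)),\quad\nu\big(\{t>\tau-1\}\setminus B(x,0)\big),\quad\nu^*(T/2<t<\tau-1),\quad\nu(t<\tau-1)-E$$
*lies in $[0,CD/\Lambda]$.*

(d) $\big|\sqrt{\Lambda\nu(B(x,\ell_1)\setminus B(x,\ell_2))}-\sqrt{\ell_2-\ell_1}\big|\lesssim\sqrt D$ *for $0\le\ell_1\le\ell_2\le L$.*

(e) $\Lambda\nu(\{t\in J\}\setminus B(x,0))\lesssim D+b|J|$ *for every interval $J\subset(T/2,\infty)$.*

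(f) $\Lambda\nu\big(B(x',\ell_z(x')+1)\big)\lesssim D$ *for every $x'\in\mathcal A_T$.*

**Proof.** (a) Dilate so that $|x|=1$, and let $\rho_0\le1/10$ be the new radius of $B(x,0)$. By (2.5), $q:=v^{n/2}$ satisfies $\|\nabla q\|_{L^2(S)}^2\lesssim\nu(S)/\tau$.

By the Poincaré and trace inequalities on a fixed domain, the means of $q$ on $\{t=\tau-1\}$ and on $\partial B_{1/10}(x)$ differ by $\lesssim\|\nabla q\|_{L^2(S)}$. For $n\ge3$, integration along rays shows that the means on $\partial B_{1/10}(x)$ and $\partial B_{\rho_0}(x)$ differ by $\lesssim\rho_0^{1-n/2}\|\nabla q\|_{L^2(S)}$. Jensen's inequality now gives (a), since $(\tau/\rho_0)^{n/2-1}\approx H^{n/2-1}$.

(b) Put $E_1:=E+\nu(S)/2$. By (a) and Cauchy-Schwarz, $f(x,0)^n\le(H+C)^{n-1}E_1$.

Let $F(\ell)=f(x,\ell)$, $\rho=r(x)e^{-\ell}$, and
$$\gamma(\ell):=-\frac d{d\ell}\nu(B(x,\ell))=\rho^n\operatorname{avg}_{\partial B(x,\ell)}G^n .$$
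On this sphere, (2.3) gives $\tau^c|\nabla v|\le(1+Ce^{-\ell})\big(G+C(n-2)|v\nabla t^c|\big)$. By the choice of $r$,
$$F'\le(1+Ce^{-\ell})\gamma^{1/n}+Ce^{-\ell}F/H\qquad\text{a.e.}$$
Gronwall's lemma yields
$$f(z)\le(H+C)^cE_1^{1/n}+\int_0^L(1+Ce^{-\ell})^c\gamma^{1/n}d\ell .$$
The arithmetic-geometric mean inequality gives $n\alpha^{1/n}\beta^c\le\alpha+(n-1)\beta-(\sqrt\alpha-\sqrt\beta)^2$ for $\alpha,\beta\ge0$. Hence
$$\begin{aligned}nM^{1/n}f(z)\le{}&(n-1)\Lambda+C+M\Big(E_1+\int_0^L\gamma\Big)\\&-\big(\sqrt{ME_1}-\sqrt{H+C}\big)^2-\int_0^L\big(\sqrt{M\gamma}-\sqrt{1+Ce^{-\ell}}\big)^2d\ell .\end{aligned} \tag{2.12}$$
Since $\nu(B_1)\le1$,
$$1-E_1-\int_0^L\gamma\ \ge\ \big[\nu(t<\tau-1)-E\big]+\tfrac12\nu\big(\{t>\tau-1\}\setminus B(x,0)\big)+\nu(B(z)). \tag{2.13}$$
By (2.8), the bracket is at least $\frac12\nu^*(T/2<t<\tau-1)$. This proves (b). The choice $M=f(z)^p$ gives $f(z)^p\le\Lambda+C$, which fixes $C_0$.

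(c), (d) Take $M=\Lambda$, and note that $\Lambda^{1/n}f(z)\ge\min\{\Lambda,f(z)^p\}\ge\Lambda-D$. Thus both subtracted terms in (2.12), and $\Lambda$ times the right side of (2.13), are $\lesssim D$. This gives (c), and (d) follows by the triangle inequality in $L^2(\ell_1,\ell_2)$.

(e) By (c) we may assume $J\subset(T/2,\tau-1)$. There, (2.5), its analogue for $\nu^*$, and $tV'/V\approx h^{1-n}$ give
$$d\nu\lesssim d\nu^*+h^{2-2n}t^{-1}v^n|x|^{-n}dx .$$
By (2.8) and (c), $\Lambda a^n\lesssim h^{n-1}(H+D)$ on $J$. So $\Lambda\nu(t\in J)\lesssim D+|J|h^{1-n}(H+D)/T\lesssim D+b|J|$.

(f) Let $\rho=\max\{|x-x'|,r(x)e^{-L}\}$. The ball in question has radius at most $\frac6{5e}\rho\le\rho/2$. It lies in $B_{3\rho/2}(x)$, and it misses $B_{\rho/2}(x)$ unless $x'\in B(z)$. It is therefore covered by $B(z)$, a shell as in (d) with $\ell_2-\ell_1\le2$, and $\{|t-t(x')|<1\}\setminus B(x,0)$. Apply (c), (d) and (e). $\square$

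### 2.5 Estimates on two spheres

Spheres with small defect must be close to each other. Let $D_T:=\inf\{D(x,L):x\in\mathcal A_T,\ L\ge0\}$.

**Proposition 2.5.** (i) *There is $C_1$ with the following property. If $z=(x,L)$ and $z'=(x',L')$ have centres in $\mathcal A_T$, with $D(z),D(z')\le D$ and $\Lambda(z),\Lambda(z')\ge C_1D$, then*
$$|L-L'|+\big(L-\ell_z(x')\big)+b\,|t(x)-t(x')|\lesssim D .$$

(ii) *The inequality $D_T<\sqrt T$ holds for at most two large values of $T$.*

**Proof.** Primes denote quantities attached to $z'$. Put $\kappa:=D(z)/\Lambda+D(z')/\Lambda'$.

First suppose only that $x\in\mathcal A_T$ and $\tau'\ge\tau+2$. Let $t_1=\tau+1$, $t_2=\tau'-1$, $Y_i=h(t_i)^{n-1}$ and $\Delta=\log(t_2/t_1)$, so that $Y_2-Y_1\approx\Delta$. By (2.8), (2.6) and (c),
$$a(t_1)^n\le Y_1(1+T^{-2})(E'+C\kappa),\qquad\sqrt{Y_2E'}\le a(t_2)^{n/2}\le a(t_1)^{n/2}+C\sqrt{\Delta\kappa}.$$
Cauchy-Schwarz gives $Y_2E'\le\big(Y_1(1+T^{-2})+\frac12(Y_2-Y_1)\big)(E'+C\kappa)$. Rearranging, and using (c) to replace $E'$ by $H'/\Lambda'$, we get
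$$\frac\Delta{\log\tau'}\,\frac{H'}{\Lambda'}\lesssim\kappa+T^{-2}\frac{H'}{\Lambda'}. \tag{2.14}$$

(i) Statement (d) for $z'$ and statement (f) for $z$ give
$$L'-\ell_z(x')\le CD(1+\Lambda'/\Lambda).$$
Since $\ell_z\le L$, we obtain $\Lambda'\le C\Lambda+C\Lambda'/C_1$. For large $C_1$ this means $\Lambda'\lesssim\Lambda$, and so $L'\le\ell_z(x')+CD$. By symmetry, $\Lambda\approx\Lambda'$ and $L\le\ell_{z'}(x)+CD$.

The numbers $\log_+(r(x)/|x-x'|)$ and $\log_+(r(x')/|x-x'|)$ differ by at most $1$. This bounds the first two terms. For the third we may assume $\tau'\ge\tau+2$. Then (2.14), multiplied by $\Lambda'$, reads $(\tau'-\tau-2)h/\log T\lesssim D$.

(ii) Otherwise there are $z,z'$ with $x\in\mathcal A_T$, $\tau'\ge2\tau$ and $\kappa\lesssim T^{-1/2}$. By (d) for $z'$ and (c) for $z$, we have $L'/\Lambda'\lesssim\kappa$. Together with (2.14), this gives $\Delta/\log\tau'\lesssim T^{-1/2}$. But $\Delta/\log\tau'\gtrsim1/\log T$, a contradiction for large $T$. $\square$

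The next estimate recovers the exact profile $\Phi$.

**Proposition 2.6.** *Let $z_0=(y,L_0)$ and $z=(x,L)$ have centres in $\mathcal A_T$. Suppose that $D(z_0)\le D_0$, $D(z)\le D$ and $D_0\le D\le T^{1/4}$. Then $x\in A(y)$ and*
$$f(z)^p\le\Phi_{z_0}(x)+CD_0^{1/n}D^c .$$

**Proof.** Write $\tau=t(y)$, $\tau'=t(x)$, $H=H(\tau)$, $\Lambda_0=\Lambda(z_0)$, $\ell=\ell_{z_0}(x)$ and $\Theta=D_0^{1/n}D^c$. Note that $D^{1/n}\le\sqrt{D_0D}\le\Theta$. By Proposition 2.5,
$$|L-L_0|+(L_0-\ell)+b|\tau'-\tau|\lesssim D,$$
and in particular $x\in A(y)$. Statements (c)–(f) will be used for $z_0$.

Let $\varphi(\cdot):=\Lambda_0^{1/n}\tau^c\operatorname{avg}_{\partial B(\cdot)}v$.

**Claim:** $\varphi(z)\le H\overline V(\tau')+\ell+C\Theta$.

Put $m=\min\{L,\ell+1\}$. By (2.11) and (f), $|\varphi(z)-\varphi(x,m)|\lesssim\Theta$. It remains to estimate $\varphi(x,m)$.

*Case 1: $|x-y|<r(y)$.* Let $m'=\min\{L,\ell\}$ and $\rho=r(y)e^{-m'}$. Then $L_0-m'\lesssim D$. The spheres $\partial B(x,m)$ and $\partial B(y,m')$ have radii $\approx\rho$ and lie in $B_{3\rho}(y)$. By (c) and (d), $\Lambda_0\nu(B_{3\rho}(y))\lesssim D$. The scale invariant Poincaré and trace inequalities in $W^{1,n}$ give
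$$|\varphi(x,m)-\varphi(y,m')|\lesssim D^{1/n}.$$
By (d), $\Lambda_0\nu(B(y,m'))\ge L_0-m'-C\sqrt{D_0D}$. Hence (b), applied at $(y,m')$ with $M=\Lambda_0$, gives $\varphi(y,m')\le H+m'+C\sqrt{D_0D}$. Since $H\overline V(\tau')\ge H-C$, the claim follows.

*Case 2: $|x-y|\ge r(y)$.* Now $\ell=0$, $m\le1$ and $L_0\lesssim D$. By (c)–(e), $\Lambda_0\nu(t\in J)\lesssim D$ for every interval $J\subset(T/2,\infty)$ of length at most $2$. Put $Q(s):=(\Lambda_0^{1/n}\tau^ca(s))^{n/2}$. From (2.11) and (a),
$$\varphi(x,m)\le\varphi(x,0)+CD^{1/n},\qquad\varphi(x,0)^{n/2}\le Q(\tau'-1)+CH^{n/2-1}\sqrt D .$$
By (d), $\Lambda_0\nu(t<\tau-1)\le\Lambda_0-\Lambda_0\nu(B(y,0))\le H+C\sqrt{D_0D}$. So (2.8) gives
$$Q(\tau-1)\le H^{n/2}+CH^{n/2-1}\sqrt{D_0D}.$$

To pass from $\tau-1$ to $\tau'-1$ when $\tau'\ge\tau$, apply (2.6) separately below and above $\tau+1$. When $\tau'<\tau$, apply (2.7) and $V(\tau'-1)/V(\tau-1)=\overline V(\tau')(1+O(1/H))$. In both cases, by (c), the error is at most
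$$CH^{n/2-1}+CT^{n/2-1}\big(D+D_0|\tau'-\tau|\big)^{1/2}\lesssim H^{n/2-1}\sqrt{D_0D},$$
where we used $|\tau'-\tau|\lesssim h^{n-2}D$. Thus $\varphi(x,0)^{n/2}\le(H\overline V(\tau'))^{n/2}\big(1+C\sqrt{D_0D}/H\big)$, and the claim follows.

The claim says that $\Lambda_0^{1/n}f(z)\le N:=U_{z_0}(x)+C\Theta$. By (2.10), $|N-\Lambda_0|\lesssim hT^{1/3}+D\lesssim\sqrt{\Lambda_0}$. Therefore
$$f(z)^p\le N^p\Lambda_0^{1-p}\le pN-(p-1)\Lambda_0+C,$$
and (2.10) completes the proof. $\square$

## 3 Proof of the main result

### 3.1 The case of weights of a fixed size

Assume that $w\le n$ $\mu$-a.e. and that (1.4) holds. Choose $K$ and a large power of two $T_0$ such that the integrals in (1.4) are at most $K$ whenever $t(y)\ge T_0$. Let $T\ge T_0$, and let $u$ be as in §2.4. For a fixed $\delta>0$ and $\delta/h(2T)\le d\le n$, put
$$S_d:=\mathcal A_T\cap\{d/2<w\le d\}.$$
Since $1/(db)\lesssim\log T$, the lower bound in (2.9) gives, for $y\in\mathcal A_T$ and $L\ge0$,
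$$\int_{B(y,L)}e^{w(H(t)+L)}d\mu\lesssim K,\qquad\int_{S_d\cap\{|t-t(y)|<1/(db)\}}e^{wH(t)}d\mu\lesssim K. \tag{3.1}$$

**Proposition 3.1.** *There is a measurable choice of $z(x)=(x,L(x))$, $x\in\mathcal A_T$, such that, with $q(x):=d\cdot D(z(x))$,*
$$u(x)^p\le f(z(x))^p+C/d, \tag{3.2}$$
$$\int_{S_d\cap\{q\ge s\}}e^{wu^p}d\mu\lesssim Ke^{-s/4}\qquad\text{for all }s\ge0. \tag{3.3}$$

**Proof.** For integers $j\ge0$, let $f_j$ and $\Lambda_j$ be the values of $f$ and $\Lambda$ at $(x,j/d)$. Put
$$q_j:=d\cdot D(x,j/d),\qquad\varepsilon_j:=d\cdot\Lambda_j\,\nu\big(B(x,j/d)\big).$$
We have $f_j^p\lesssim\Lambda_j\approx\Lambda_{j+1}$. So (2.11) and (c) give
$$d\cdot|f_{j+1}^p-f_j^p|\lesssim\varepsilon_j^{1/n},\qquad\varepsilon_j\lesssim q_j. \tag{3.4}$$
Moreover, for $k\ge1$,
$$\#\{j:\ q_j(x)\le k\text{ for some }x\in\mathcal A_T\}\lesssim k. \tag{3.5}$$
Indeed, by Proposition 2.5(i), any two such indices that exceed $C_1k$ differ by $\lesssim k$. In particular $\sum_j(1+q_j)^{-2}\lesssim1$.

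Call $j$ *active* at $x$ if $\varepsilon_j\ge(1+q_j)^{-2n}$. Since $u$ is Lipschitz, $\varepsilon_j$ decays exponentially in $j$, while $q_j$ grows at most linearly. Thus only finitely many indices are active. Set $L(x)=(j+1)/d$ if $j$ is the last one, and $L(x)=0$ if there is none.

As $f_j\to u(x)$, summing (3.4) over the subsequent indices gives (3.2). Consequently
$$e^{wu^p}\lesssim e^{w\Lambda(z(x))}e^{-q/2}\qquad\text{on }S_d .$$
So (3.3) follows by summation once we prove, for $k\ge1$, that
$$\int_{S_d\cap\{q\le k\}}e^{w\Lambda(z(x))}d\mu\lesssim Kk^{2n+2}. \tag{3.6}$$

Consider first the points with no active index. They satisfy $D(x,0)\le k/d$, so their values of $t$ lie in an interval of length $\lesssim k/(db)$. This follows from Proposition 2.5(i) if $H(T)\ge C_1k/d$, and from $T\lesssim H/b$ otherwise. By (3.1), these points contribute $\lesssim Kk$.

Suppose next that $j$ is the last active index at $x$ and $q(x)\le k$. By (3.4), $q_j\le q_{j+1}+Cq_j^{1/n}$, so $q_j\le C_2k$. Put
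$$D:=C_2k/d,\qquad L:=j/d,\qquad F_j:=\{x\in\mathcal A_T:D(x,L)\le D\},\qquad N_j:=\bigcup_{x\in F_j}B(x,L).$$
At the points in question, $1\lesssim k^{2n}\varepsilon_j$ and $w\Lambda_{j+1}\le w\Lambda_j+1$. Their contribution is therefore at most a constant times
$$k^{2n}d\cdot(H(T)+L)\int_{F_j}\nu(B(x,L))\,e^{w(H(t)+L)}d\mu(x)\ \lesssim\ Kk^{2n}d\cdot(H(T)+L)\,\nu(N_j).$$
Here we used Fubini's theorem and (3.1): for fixed $\xi$, the set $\{x\in\mathcal A_T:\xi\in B(x,L)\}$ is covered by boundedly many balls $B(x_i,L)$ with $x_i\in\mathcal A_T$.

We claim that $(H(T)+L)\nu(N_j)\lesssim D$. This is trivial if $H(T)+L<C_1D$. Otherwise fix $x\in F_j$. By Proposition 2.5(i), every $x'\in F_j$ satisfies $|t(x')-t(x)|\lesssim D/b$ and $\ell_{x,L}(x')\ge L-C_3D$.

- If $L\le C_3D+1$, the claim follows from (c), (d) and (e), because $N_j\subset\{|t-t(x)|\le CD/b+1\}$.
- If $L>C_3D+1$, then $N_j\subset B(x,L-C_3D-1)$, and the claim follows from (c) and (d).

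Each $j$ thus contributes $\lesssim Kk^{2n+1}$. By (3.5) only $\lesssim k$ indices occur, which proves (3.6). $\square$

### 3.2 Proof of Theorem 1.1

**Necessity.** Proposition 2.3 gives (1.4). Suppose that $\{w>n+\varepsilon,\ \varrho>\varepsilon\}$ has a Lebesgue density point $x_0\in\Omega$ for some $\varepsilon>0$. Fix a small $\rho$ and let
$$u=L^{-1/n}\min\{L,\log_+(\rho/|x-x_0|)\}.$$
Then $I_n[u]\le\sigma$, while $\int e^{wu^p}d\mu$ grows at least like $e^{\varepsilon L}$. Hence $w\le n$ $\mu$-a.e.

**Sufficiency.** Let $u\in\mathcal U$ with $\nu(B_1)\le1$, and let $K,T_0$ be as in §3.1. We split $\Omega$ into three parts.

*The region $\{t<T_0\}$.* Here constants may depend on $T_0$. Let $O=B_1\cap\{t<T_0+1\}$ and $\mathcal Rg(x)=\int_{B_1}|x-y|^{1-n}g(y)\,dy$. By (2.3), on $O$ we have $|\nabla v|\lesssim G$ and $|\nabla u|\le G+Cv$.

Integrating $\nabla v$ along the rays from $x$ with direction $\theta$, $\theta\cdot x\ge0$, gives $v\lesssim\mathcal RG$ on $O$. Let $\chi$ be a radial cutoff equal to $1$ for $t\le T_0$ and to $0$ for $t\ge T_0+1$. On $\{t<T_0\}$,
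$$u\le\sigma^{-1}\mathcal R|\nabla(\chi u)|\le\sigma^{-1}\mathcal RG+C\mathcal R\mathcal RG\le\int_{B_1}\mathcal K(x,y)G(y)\,dy,$$
where $\mathcal K(x,y):=\sigma^{-1}|x-y|^{1-n}(1+C|x-y|^{1/2})$.

We use the following case of [FM, Theorem 1]. *If a symmetric kernel $\mathcal K\ge0$ on $B_1\times B_1$ satisfies*
$$\sup_x|\{y:\mathcal K(x,y)>s\}|\le As^{-p}\big(1+O(\log^{-2}s)\big)\qquad(s\to\infty),$$
*then $\int_{B_1}\exp\big(A^{-1}\big|\int\mathcal K(x,y)g(y)\,dy\big|^p\big)dx$ is bounded for $\|g\|_n\le1$.*

Our kernel has $A=1/\alpha_n$, and $\|G\|_n^n\le\sigma$. Thus $\int_{\{t<T_0\}}e^{nu^p}dx\le C$.

*The region $\{t\ge T_0,\ w\le\delta/h(t)\}$.* Since $1/h\approx X_2^{1/(n-1)}$, the result of [dBPP] quoted at (1.2) bounds the integral over this set, provided $\delta$ is small. We fix such a $\delta$.

*The remaining region.* Up to a $\mu$-null set, its part in $\mathcal A_T$ is covered by the disjoint sets $S_d$ with $d=n2^{-i}\ge\delta/h(2T)$, $i\ge0$. Let $J_T$ be the integral of $e^{wu^p}d\mu$ over their union. We always have $q\ge d\cdot D_T$.

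If $D_T\ge\sqrt T$, then (3.3) gives
$$J_T\lesssim K\exp\Big(-\frac{\delta\sqrt T}{4h(2T)}\Big),$$
which is summable over $T$. By Proposition 2.5(ii), it remains only to prove that $J_T\lesssim K$ for each $T$.

Put $D_0=2D_T$ and choose $z_0=(y,L_0)$ with $y\in\mathcal A_T$ and $D(z_0)\le D_0$. The numbers $\theta=d\cdot D_0$ form a geometric progression of ratio $2$. By (3.3), the sets $S_d$ with $\theta\ge1$ contribute $\lesssim K\sum e^{-\theta/8}\lesssim K$.

For $\theta<1$ put $s=\theta^{-1/(n-1)}$. By (3.3), the sets $S_d\cap\{q\ge s\}$ contribute $\lesssim K\sum e^{-s/4}\lesssim K$.

On $S_d\cap\{q<s\}$ we apply Proposition 2.6 with $D=s/d$. This is allowed, because
$$D_0\le D=D_0^{1-p}d^{-p}\le(h(2T)/\delta)^p\le T^{1/4}.$$
Since $D_0^{1/n}D^c=1/d$, Proposition 2.6 and (3.2) show that this set lies in $A(y)$ and that $wu^p\le w\Phi_{z_0}+C$ on it. These sets are disjoint, and $z_0$ does not depend on $d$. Together they contribute at most
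$$C\int_{A(y)}e^{w\Phi_{z_0}}d\mu\le CK .\qquad\square$$

### 3.3 Proof of the corollaries

In this subsection, constants may also depend on $W$ and $\mu$.

**Proof of Corollary 1.2.** Condition (1.5) reads $wH\le nt-\log\log t+C$.

Assume (1.1), and put $g:=w(y)H(\tau)-n\tau$, where $\tau=t(y)$. For $\tau-\log\tau<t<\tau$ we have $w\ge w(y)$ and, by (2.2), $\Phi_{y,0}\ge h(\tau)(t-C)>0$. Hence
$$w\Phi_{y,0}-nt\ge g\,\frac{t-C}\tau-nC\ge\min\{g,0\}-nC .$$
Since the radial volume element is a constant times $e^{-nt}dt$, condition (1.4) gives $e^{\min\{g,0\}}\log\tau\lesssim1$. For large $\tau$ this is (1.5).

Conversely, enlarge $W$ near the origin so that equality holds in (1.5). Then $w\approx1/h$ and $wb\approx1/\log\tau$ on $A(y)$. By (2.9), the integral in (1.4) over $A(y)\setminus B(y,0)$ is at most
$$\frac C{\log\tau}\int_{\mathbb R}e^{-\delta|t-\tau|/\log\tau}dt\lesssim1 .$$
On $B(y,0)$ we have $\Phi_{y,L}\le H(t)+\ell_{y,L}$ and $w\le1$. The integrand there is $\lesssim|y|^{-n}r(y)/|x-y|$, whose integral is bounded. So (1.4) holds. $\square$

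**Proof of Corollary 1.3.** The two conditions follow from (1.4) exactly as (3.1) does, since $1/b\approx h^{n-2}$.

Conversely, use the upper bound in (2.9). Cut $A(y)\setminus B(y,0)$ into annuli of $t$-width $\approx1/b$. By the first condition, their contributions are dominated by a convergent geometric series. By the second condition, $B(y,L)$ contributes $O(1)$, and for integers $0\le j\le L$ the shell $B(y,j)\setminus B(y,j+1)$ contributes $\lesssim e^{-d(p-1)(L-j)}$. Summing gives (1.4). $\square$
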